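\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pset}{\mathcal{P}}
\newcommand{\pk}{\mathcal{P}_{<\kappa}}
\newcommand{\tr}{\rightsquigarrow}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\down}[1]{{\downarrow}#1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A Short Route to the Ghosts in the Final Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levy determined the ordinals at which the final chain of a restricted powerset functor is a strongly extensional transition system. We give a shorter, self-contained proof of his classification. It rests on the observation that coalgebra projections preserve Kuratowski pairs, so that a relation can serve as its own code in the final chain. One formula then produces all the ``ghosts'' that the classification needs, including the one at $\omega_1$ for the countable powerset functor.
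\end{abstract}

\maketitle

\section{Introduction}

A standard way to look for a final coalgebra of a set functor is to build its \emph{final chain}~\cite{Barr}, the dual of the initial chain~\cite{Adamek}. Starting from a singleton, one applies the functor at successor ordinals and takes inverse limits at limit ordinals. A basic example is the functor $\pk$ of subsets of size less than a regular cardinal $\kappa$. Its coalgebras are transition systems with bounded branching, and its final chain converges in $\kappa+\omega$ steps~\cite{Worrell}.

The levels of this chain carry transitions of their own. At countable ordinals they are \emph{strongly extensional}, meaning that bisimilar elements are equal~\cite{ALMMS}. Levy~\cite{Levy} discovered that this fails at $\omega_1$ for the countable powerset functor. The cause is a \emph{ghost}, an element that has no successor although all its approximations promise one. His main theorem settles the question at every level. For a positive limit ordinal $\delta$, the answer is as follows.
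\begin{itemize}
\item If $\delta<\kappa$, the level is strongly extensional just when $\delta$ has cofinality $\omega$ or is weakly compact.
\item If $\delta=\kappa$, it is strongly extensional just when $\kappa$ has the tree property.
\item If $\delta>\kappa$, it is always strongly extensional.
\end{itemize}
The answer at $\delta+n$, for finite $n$, is the same as at $\delta$.

The hard part is to produce the ghosts. Levy adapts a method of Forti and Honsell~\cite{FH}. In each of several cases he embeds a tree without full branches into a complete binary or $\lambda$-ary tree, and then embeds the latter into the final chain.

We show that these intermediate trees can be dispensed with. Every set is a transition system under membership, and so has a projection $p_k$ to the $k$th level of the final chain of the powerset functor. For a set $B$ of ordered pairs, unfolding the definitions gives
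\[
p_{k+3}B=\{\pair{p_kx}{p_ky}\mid \pair xy\in B\}.
\]
Thanks to this identity, a tree of relations can be placed in the final chain directly. Two such trees suffice for the classification, one for each half of the definition of weak compactness. When the tree property fails, we use sets of ancestors in a counterexample. When inaccessibility fails, we use finite covers by intervals. Neither requires a recursion.

\subsection*{Structure of Paper}

Sections~\ref{s:prelim} and~\ref{s:chain} fix notation. Section~\ref{s:trans} reduces the problem to the existence of ghosts. Section~\ref{s:ghost} gives the construction and illustrates it at $\omega_1$. Section~\ref{s:beyond} proves the full classification, Theorem~\ref{t:main}. Section~\ref{s:related} says what is taken from earlier work, and Section~\ref{s:concl} concludes. The proofs assume only elementary facts about ordinals and cardinals in ZFC.

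\section{Preliminaries}\label{s:prelim}

\subsection{Cardinals}

Throughout, $\kappa$ is an infinite regular cardinal or the symbol $\infty$, which exceeds every ordinal. A set is \emph{small} if its size is less than $\kappa$, and $\pk X$ is the set of small subsets of $X$. Thus $\pset_{<\infty}$ is the full powerset functor $\pset$. An ordinal is the set of its predecessors, and $0$ counts as a limit.

\subsection{Pointed Systems and Bisimilarity}

A \emph{pointed system} is a state $x$ in a set equipped with a transition relation $\tr$. If $x\tr y$, then $y$ is a \emph{successor} of $x$. We call $x$ \emph{${<}\kappa$-branching} if every state reachable from $x$, including $x$ itself, has a small set of successors.

The relations $\sim_i$ between pointed systems are defined by recursion. We put $x\sim_{i+1}y$ if every successor of either is $\sim_i$-related to some successor of the other. For a limit $i$, the relation $\sim_i$ is the intersection of the earlier ones. \emph{Bisimilarity}, written $\sim$, is the intersection of them all.

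\section{The Final Chain}\label{s:chain}

\subsection{Levels and Projections}

An \emph{inverse $\delta$-chain} consists of sets $(D_k)_{k<\delta}$ and connecting maps $D_k\to D_j$ for $j\le k$, written $t\mapsto t|_j$, such that $t|_k=t$ and $(t|_j)|_h=t|_h$. A \emph{full branch} is an element of its inverse limit.

We write $N_i$ for the $i$th level of the final chain of $\pk$. For a limit $i$, it is the set of full branches of $(N_j)_{j<i}$, and $a|_j$ is the $j$th component of $a$. In particular $N_0$ is a singleton. At successors,
\[
N_{i+1}=\pk N_i,\qquad a|_{j+1}=\{b|_j\mid b\in a\}\quad(a\in N_{i+1},\ j\le i).
\]
The other connecting maps are composites of these. We write $M_i$ for the $i$th level of the final chain of $\pset$, so that $N_i\subseteq M_i$.

A pointed system $x$ has \emph{projections} $p_ix\in M_i$, given by
\[
p_{i+1}x=\{p_iy\mid x\tr y\},\qquad p_ix=(p_jx)_{j<i}\quad\text{for a limit }i.
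\]
Elements of the form $p_ix$ are called \emph{$\pset$-coalgebraic}. Three facts follow immediately by induction on $i$:
\begin{itemize}
\item $(p_ix)|_j=p_jx$ for $j\le i$;
\item $p_ix\in N_i$ if $x$ is ${<}\kappa$-branching;
\item $x\sim_iy$ iff $p_ix=p_iy$.
\end{itemize}

\subsection{Channels}

Let $\delta$ be a positive limit. The \emph{channel} of $a\in N_\delta$ is the family of small sets $C_j=a|_{j+1}\subseteq N_j$, for $j<\delta$. It satisfies
\begin{equation}\label{e:channel}
C_j=\{b|_j\mid b\in C_k\}\qquad(j\le k),
\end{equation}
so it is an inverse chain with surjective connecting maps. Either all the $C_j$ are empty or none is. In the second case we call $a$ \emph{inhabited}.

Conversely, suppose that small sets $C_j\subseteq N_j$ satisfying~\eqref{e:channel} are given for an unbounded set of indices $j<\delta$. They form a compatible family of elements $C_j\in N_{j+1}$, and so determine an element of $N_\delta$. Its channel extends the given family and has the same inverse limit.

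\subsection{Injectivity above $\kappa$}

\begin{lem}[Worrell~\cite{Worrell}]\label{l:inj}
If $\kappa<\infty$ and $i\ge\kappa$, the connecting map $N_i\to N_\kappa$ is injective.
\end{lem}

\begin{proof}
We use induction on $i\ge\kappa$. The base and limit cases are immediate. Let $a,b\in N_{i+1}$ with $a|_\kappa=b|_\kappa$. By the inductive hypothesis, any two distinct elements of $a\cup b$ differ at some level below $\kappa$. Since $a\cup b$ is small and $\kappa$ is regular, there is one $j<\kappa$ for which $c\mapsto c|_j$ is injective on $a\cup b$. This map sends both $a$ and $b$ onto $a|_{j+1}=b|_{j+1}$. Hence $a=b$.
\end{proof}

\section{The Final Chain as a Transition System}\label{s:trans}

As in~\cite{Levy}, we give the disjoint union of the levels $M_i$ the following transitions.
\begin{itemize}
\item The successors of $a\in M_{i+1}$ are its elements, which lie in $M_i$.
\item For a limit $\delta$ and $a,b\in M_\delta$, we put $a\tr b$ if $b|_j\in a|_{j+1}$ for all $j<\delta$.
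\end{itemize}
For a positive limit $\delta$, the successors of $a\in N_\delta$ are therefore exactly the full branches of its channel. In particular, the union of the levels $N_i$ is closed under transitions.

\begin{defi}
A \emph{ghost} at a positive limit $\delta$ is an inhabited element of $N_\delta$ that has no successor. There are no ghosts at $0$.
\end{defi}

\begin{prop}\label{p:reduce}
Let $i=\delta+n$, where $\delta$ is a limit and $n<\omega$.
\begin{enumerate}
\item If there is no ghost at $\delta$, then $p_ia=a$ for all $a\in N_i$.
\item If there is a ghost at $\delta$, then $N_i$ has an element that is not $\pset$-coalgebraic, and it has two distinct bisimilar elements.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We claim that, for $m<\omega$ and $a\in N_{\delta+m}$,
\begin{equation}\label{e:succ}
a|_{j+1}=\{b|_j\mid a\tr b\}\qquad(j<\delta+m).
\end{equation}
Everything here holds by definition except the inclusion $\subseteq$ for $m=0$. For that, take $c\in a|_{j+1}$. The sets $\{d\in a|_{k+1}\mid d|_j=c\}$, for $j\le k<\delta$, satisfy~\eqref{e:channel} and so determine an inhabited element of $N_\delta$. As this is not a ghost, it has a successor $b$. Then $a\tr b$ and $b|_j=c$, proving the claim.

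It follows by induction on $j$ that $p_ja=a|_j$ whenever $a\in N_{\delta+m}$ and $j\le\delta+m$. Indeed, the limit case is componentwise and the successor case is~\eqref{e:succ}. Now take $j=i$.

(2) Let $g$ be a ghost at $\delta$. If $g=p_\delta x$, then $p_1x=g|_1$ is nonempty, so $x$ has a successor $y$. But then $g\tr p_\delta y$, which is impossible. Also, $g$ is distinct from the element of $N_\delta$ with empty channel, yet the two are bisimilar because neither has a successor. This settles $n=0$.

Both conclusions pass to the next level by taking singletons. If $\{a\}=p_{k+1}x$, then $a=p_ky$ for some successor $y$ of $x$; and $a\sim b$ implies $\{a\}\sim\{b\}$.
\end{proof}

\section{A Ghost at $\omega_1$}\label{s:ghost}

\subsection{Sets as Pointed Systems}

In this section we apply $p_k$ only to sets, regarded as pointed systems in which $x\tr y$ means $y\in x$. Thus $p_{k+1}x=\{p_ky\mid y\in x\}$. With $\pair xy=\{\{x\},\{x,y\}\}$, this gives $p_{k+2}\pair xy=\pair{p_kx}{p_ky}$. So for any set $B$ of pairs,
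\begin{equation}\label{e:pairs}
p_{k+3}B=\{\pair{p_kx}{p_ky}\mid\pair xy\in B\}.
\end{equation}

\begin{lem}\label{l:ord}
For ordinals $\alpha,\beta$, we have $p_k\alpha=p_k\beta$ iff $\min(\alpha,k)=\min(\beta,k)$. Hence $p_k$ is injective on $k+1$, and on $\pset\mu$ for each ordinal $\mu<k$.
\end{lem}

\begin{proof}
Use induction on $k$. The limit case is clear. The successor case follows from the identity $\{\min(\xi,k)\mid\xi<\alpha\}=\min(\alpha,k+1)$. Finally, if $R\subseteq\mu<k$, then $p_kR$ determines $p_{\mu+1}R=\{p_\mu\xi\mid\xi\in R\}$, which determines $R$.
\end{proof}

\subsection{Trees of Relations}

Let $\delta$ be a positive limit and $L$ a set of \emph{labels}. For $B\subseteq\delta\times L$, write $B_{<j}=B\cap(j\times L)$.

\begin{defi}
A \emph{tree of relations} of height $\delta$ over $L$ is a family $(S_k)_{k<\delta}$, where $S_k$ is a nonempty set of subsets of $k\times L$, such that
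\[
S_j=\{B_{<j}\mid B\in S_k\}\qquad(j\le k<\delta).
\]
\end{defi}

Such a tree is an inverse chain. By taking unions, we identify its full branches with the relations $B\subseteq\delta\times L$ such that $B_{<k}\in S_k$ for all $k<\delta$. The next result supplies every ghost in the paper.

\begin{prop}\label{p:key}
Let $\delta\le\kappa$ be a positive limit, let $\mu<\delta$, and let $L\subseteq\pset\mu$ be small. If some tree of relations $(S_k)_{k<\delta}$ over $L$ has small levels and no full branch, then there is a ghost at $\delta$.
\end{prop}

\begin{proof}
For $\mu<k<\delta$ and $B\in S_k$, put
\[
c_kB=p_{k+3}\bigl(B\cup(\{k\}\times L)\bigr).
\]
The set being projected is ${<}\kappa$-branching, since $k$, $\mu$ and $L$ are small. So $c_kB\in N_{k+3}$. The map $c_k$ is injective by~\eqref{e:pairs}, because $p_k$ is injective on $k+1$ and on $L$. For $\mu<j\le k$, equation~\eqref{e:pairs} also gives
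\[
(c_kB)|_{j+3}=\bigl\{\pair{p_j\xi}{p_jl}\bigm|\pair\xi l\in B\cup(\{k\}\times L)\bigr\}=c_j(B_{<j}).
\]
For the last step, $p_j\xi=p_jj$ whenever $\xi\ge j$, so the pairs with $\xi\ge j$ together contribute exactly what $\{j\}\times L$ does.

The sets $C_{k+3}=\{c_kB\mid B\in S_k\}$ thus form an isomorphic copy of the inverse chain $(S_k)_{\mu<k<\delta}$. They are small and nonempty, satisfy~\eqref{e:channel}, and have empty inverse limit. The element of $N_\delta$ that they determine is a ghost.
\end{proof}

\subsection{The First Ghost}

To illustrate, we feed in a classical Aronszajn tree (see~\cite{Kunen,Todorcevic}), whose construction we include. Two functions \emph{almost agree} if they differ at only finitely many points of their common domain.

\begin{prop}\label{p:omega1}
If $\kappa\ge\aleph_1$, there is a ghost at $\omega_1$.
\end{prop}

\begin{proof}
We first define finite-to-one functions $e_k\colon k\to\omega$, for $k<\omega_1$, any two of which almost agree. Let $e_0$ be empty, and let $e_{k+1}$ extend $e_k$ by the value $0$. For a positive limit $k$, choose $0=k_0<k_1<\cdots$ with supremum $k$, and put
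\[
e_k(\xi)=\max(n,e_{k_{n+1}}(\xi))\qquad\text{for $\xi$ in the block $[k_n,k_{n+1})$}.
\]
On the $n$th block, $e_k$ almost agrees with $e_{k_{n+1}}$, since the latter is finite-to-one. Each $j<k$ meets only finitely many blocks, so $e_k$ almost agrees with $e_j$. A value $m$ occurs only in the blocks with $n\le m$, and finitely often in each, so $e_k$ is finite-to-one.

Let $S_k$ be the countable set of functions $k\to\omega$ that almost agree with $e_k$. For $j\le k$, members of $S_k$ restrict to members of $S_j$, and any member of $S_j$ extends to one of $S_k$ by copying $e_k$. So we have a tree of relations over $\omega\subseteq\pset\omega$. A full branch would be a function $\omega_1\to\omega$. It would take some value infinitely often, and hence infinitely often below some $k<\omega_1$. But the members of $S_k$ are finite-to-one. Apply Proposition~\ref{p:key} with $\mu=L=\omega$.
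\end{proof}

\section{Beyond $\omega_1$}\label{s:beyond}

\subsection{Properties of Ordinals and Cardinals}

We keep the definitions of~\cite{Levy}. Let $\delta$ be an infinite regular cardinal. A \emph{tidy $\delta$-tree} is an inverse $\delta$-chain in which level $0$ is a singleton, the connecting maps are surjective, and each element at a limit level is determined by its images at lower levels. We say that $\delta$
\begin{itemize}
\item has the \emph{tree property} if every tidy $\delta$-tree with levels of size less than $\delta$ has a full branch;
\item is \emph{strongly inaccessible} if $2^\mu<\delta$ for all cardinals $\mu<\delta$;
\item is \emph{weakly compact} if it has both properties.
\end{itemize}

\begin{defi}
A limit ordinal $\delta$ is \emph{$\kappa$-extensible} if $\delta=0$ or one of the following holds:
\begin{enumerate}
\item[(a)] $\delta$ has cofinality $\omega$;
\item[(b)] $\delta$ is a weakly compact cardinal;
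\item[(c)] $\kappa<\infty$, and $\delta=\kappa$ has the tree property;
\item[(d)] $\kappa<\infty$ and $\delta\ge\kappa+\omega$.
\end{enumerate}
\end{defi}

\subsection{Limits without Ghosts}

\begin{prop}\label{p:none}
There is no ghost at a $\kappa$-extensible limit $\delta$.
\end{prop}

\begin{proof}
We may assume $\delta>0$. Let $C$ be the channel of an inhabited element of $N_\delta$. We find a full branch of $C$ in each case.

(a) Use surjectivity to choose compatible elements along a cofinal $\omega$-sequence.

(b) By induction, $|N_j|<\delta$ for all $j<\delta$. The successor step is strong inaccessibility. At a limit $j$, the set $N_j$ injects into the powerset of $\coprod_{k<j}N_k$, and this disjoint union has size less than $\delta$ by regularity. Since $C$ is a tidy $\delta$-tree, the tree property applies.

(c) Again $C$ is a tidy $\delta$-tree, and its levels are small.

(d) By Lemma~\ref{l:inj}, the surjections $C_k\to C_\kappa$ are bijections for $\kappa\le k<\delta$. The preimages of any one element of $C_\kappa$ determine a full branch.
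\end{proof}

\subsection{Limits with Ghosts}

\begin{prop}\label{p:some}
There is a ghost at every limit $\delta$ that is not $\kappa$-extensible.
\end{prop}

\begin{proof}
We have $\delta\le\kappa$ and $\cf\delta>\omega$. In each of two cases we give a tree of relations satisfying the hypotheses of Proposition~\ref{p:key}.

\medskip
\noindent\emph{Case 1: $\delta$ is a regular cardinal without the tree property.}
Take $\mu=0$ and $L=\{\emptyset\}$, and identify $k\times L$ with $k$. Let $D$ be a tidy $\delta$-tree with levels of size less than $\delta$ and no full branch. It has at most $\delta$ nodes, so we may take its levels to be disjoint subsets of $\delta$. For $t\in D_\alpha$, put $\down t=\{t|_\beta\mid\beta\le\alpha\}$.

Fix $k<\delta$. By regularity, the nodes belonging to the set $k$ all lie at or below some level $h<\delta$. For $t\in D_\alpha$ with $\alpha\ge h$, we have $\down t\cap k=\down{(t|_h)}\cap k$. As the connecting maps are surjective, the set
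\[
S_k=\{\down t\cap k\mid t\in D_\alpha\}
\]
is the same for all $\alpha\ge h$. It is nonempty and small. Computing $S_j$ and $S_k$ from a common large $\alpha$ shows that $(S_k)_{k<\delta}$ is a tree of relations.

Suppose that $B\subseteq\delta$ is a full branch of it. Any two members of $B$ lie in a common $\down t$. Moreover $B$ meets every level $D_\beta$. To see this, use regularity to choose $k<\delta$ with $D_\beta\subseteq k$. Then $B\cap k=\down t\cap k$ for some $t$ at a level $\ge\beta$, so $t|_\beta\in B$. Thus $B$ gives a full branch of $D$, a contradiction.

\medskip
\noindent\emph{Case 2: otherwise.}
If $\delta$ is a regular cardinal, it now has the tree property. Since it is not $\kappa$-extensible, it follows that $\delta<\kappa$ and that $\delta$ is not a strongly inaccessible cardinal. So there is a cardinal $\mu<\delta$ with $2^\mu\ge\cf\delta$; when $\cf\delta<\delta$, take $\mu=\cf\delta$. Choose $L\subseteq\pset\mu$ of size $\cf\delta$ and a map $d\colon L\to\delta$ with unbounded range. Read a pair $\pair\xi l$ as the possibly empty interval $[\xi,d(l))$, and put
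\[
S_k=\{B\subseteq k\times L\mid B\text{ is finite and its intervals cover }[0,k)\}.
\]
Both $L$ and $S_k$ have size at most $|\delta|$, so they are small.

Let $j<k<\delta$. If $B\in S_k$, then $B_{<j}\in S_j$, since the discarded intervals do not meet $[0,j)$. If $A\in S_j$, then adding a pair $\pair jl$ with $d(l)\ge k$ gives some $B\in S_k$ with $B_{<j}=A$. As $S_0=\{\emptyset\}$ is nonempty, we have a tree of relations.

Suppose that $B$ is a full branch. Since $\cf\delta>\omega$, every countable subset of $B$ lies in some $B_{<k}$ and is therefore finite. So $B$ itself is finite. But its intervals cover $[0,\delta)$, which finitely many bounded intervals cannot do.
\end{proof}

\subsection{The Classification}

\begin{thm}[{Levy~\cite[Theorem~8.13]{Levy}}]\label{t:main}
Let $\kappa$ be an infinite regular cardinal or $\infty$. Let $i=\delta+n$, where $\delta$ is a limit and $n<\omega$. The following are equivalent.
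\begin{enumerate}
\item $p_ia=a$ for every $a\in N_i$.
\item Every element of $N_i$ is $\pset$-coalgebraic.
\item Any $a,b\in N_i$ with $a\sim_ib$ are equal.
\item Any $a,b\in N_i$ with $a\sim b$ are equal.
\item $\delta$ is $\kappa$-extensible.
\end{enumerate}
\end{thm}

\begin{proof}
Propositions~\ref{p:none} and~\ref{p:reduce}(1) give (5)$\Rightarrow$(1). The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are trivial, and (1)$\Rightarrow$(3) holds because $\sim_i$ is the kernel of $p_i$. If (5) fails, then both (2) and (4) fail, by Propositions~\ref{p:some} and~\ref{p:reduce}(2).
\end{proof}

\section{Related Work}\label{s:related}

\subsection{Sources of the Ingredients}

The theorem and the notions of channel and ghost are Levy's~\cite{Levy}. Propositions~\ref{p:reduce} and~\ref{p:none} condense arguments from that paper, which builds on~\cite{ALMMS,Worrell}. The use of von Neumann ordinals to place trees among the approximants to bisimilarity goes back to Forti and Honsell~\cite{FH}. Lazi\'c and Roscoe~\cite{LR} give a further, more elaborate incompleteness argument for the full powerset functor. For these two papers we rely on the account in~\cite[Section~9]{Levy}.

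The row $\{k\}\times L$ in Proposition~\ref{p:key}, which hides the later part of a relation, is adapted from Levy's treatment of the case $\cf\delta<\delta$. The finite covers are a variant of the empty inverse limits of Henkin~\cite{Henkin} and Higman and Stone~\cite{HS}; see also~\cite{Bergman}. Replacing a node by its set of ancestors is a standard device in set theory, related to the formulation of the tree property by thin lists~\cite{VW}.

\subsection{Comparison}

Levy's construction of ghosts distinguishes $\delta=\kappa$ from three cases below $\kappa$, one of which reduces to the first. It uses a notion of cofinal embedding, embeddings into complete binary trees defined by transfinite recursion, and separate codes for binary and $\lambda$-ary sequences.

What the present proof contributes is Proposition~\ref{p:key} and the two direct applications of it. Since a relation is its own code, one formula replaces both of the earlier codes, and the recursive embeddings are not needed. Since labels may be arbitrary subsets of $\mu$, one tree handles both the ordinals with $\cf\delta<\delta$ and the regular cardinals that are not strongly inaccessible. On the positive side, levels above $\kappa$ need only Lemma~\ref{l:inj}, so we use neither the convergence of the chain nor its final coalgebra.

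In its general treatment, \cite{Levy} also asks a ghost to be \emph{Cauchy}: each component should be a projection of a ${<}\kappa$-branching system. Our ghosts meet this requirement too. For $\mu<k<\delta$, the component at $k+4$ is the projection of the ${<}\kappa$-branching set $\{B\cup(\{k\}\times L)\mid B\in S_k\}$, and the other components are restrictions of these. They can therefore be used in the further results of~\cite[Section~8]{Levy}, such as the description of the surjective connecting maps.

\section{Conclusions}\label{s:concl}

Strong extensionality of a level of the final chain depends only on whether there is a ghost at its limit part. Wherever a ghost exists, one can be obtained by projecting a tree of relations into the chain. Sets of ancestors and finite covers by intervals provide all the trees required.

\end{document}
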